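\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fu{\mathfrak{u}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\fsp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\R{\mathcal{R}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Normal holonomy of spacelike submanifolds\\ in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal holonomy theorem of Olmos is extended to spacelike submanifolds of pseudo-Riemannian space forms of any signature. The normal holonomy algebra is algebraic, and its reductive part is a direct sum of algebras from an explicit list. Besides isotropy algebras of symmetric spaces, the list contains $\su(r,s)$, $\fsl(m,\Real)$, $\fsp(m,\Real)$, $G_{2(2)}$ and $\spin(3,4)$. Every non-compact algebra of the list is realized by a complete spacelike surface. Two questions of L\"arz are answered, and the two coupled types are removed from the list of possible Lorentzian normal holonomy algebras.
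\end{abstract}

\section{Introduction}

For submanifolds of Riemannian space forms, the holonomy of the normal connection is governed by the theorem of Olmos \cite{Ol}. Up to a trivial summand, the restricted normal holonomy group acts as {\it an s-representation}, i.e. as the isotropy representation of a semisimple Riemannian symmetric space. This is one of the main tools of submanifold geometry, see \cite{BCO}. The question of which s-representations occur is studied in \cite{HO}.

Much less is known for a spacelike submanifold $M$ of a pseudo-Riemannian space form. The normal space $V$ is then in general indefinite, and the normal holonomy algebra $\g\subset\so(V)$ need not be reductive. The Lorentzian case is considered in \cite{OW,La}. A class of submanifolds of pseudo-Euclidean spaces with positive definite normal bundle is treated in \cite{CO}.

The work closest to ours is due to L\"arz \cite{La}. He assumes that $\g$ preserves an isotropic subspace $\Xi$ such that {\it the screen} $\Xi^\perp/\Xi$ is Euclidean. He shows that $\g$ acts on the screen as an s-representation, provided that this action has {\it the Borel--Lichnerowicz property}: the induced algebra is a direct sum of ideals, each acting irreducibly on one summand of the screen and trivially on the others. He proves this property in Lorentzian signature and leaves it open in all other signatures. In Lorentzian signature his result allows all four types of weakly irreducible algebras from \cite{BBI}.

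We remove all assumptions on the signature and on $\g$. Consider the following linear Lie algebras, where $r,s\geq1$:
\begin{description}
\item[(S)] the isotropy algebra of an irreducible semisimple Riemannian symmetric space, acting on a positive or negative definite space;
\item[(I)] $\so(r,s)$ with $r+s\geq3$; \ $\fu(r,s)\subset\so(2r,2s)$; \ $\su(r,s)\subset\so(2r,2s)$ with $r+s\geq3$; \ $G_{2(2)}$ in $\so(3,4)$ or $\so(4,3)$; \ $\spin(3,4)\subset\so(4,4)$;
\item[(N)] $\gl(m,\Real)$ with $m\geq1$, $\fsl(m,\Real)$ with $m\geq2$, and $\fsp(m,\Real)$ with even $m\geq4$, each acting on $\Real^{m,m}=\Real^m\oplus(\Real^m)^*$.
\end{description}
Our main result, proved in Section \ref{secAppl}, is the following.

\medskip
{\bf Theorem \ref{thMain}.} {\it There are an orthogonal decomposition $V=V_0\oplus V_1\oplus\cdots\oplus V_k$ and subalgebras $\g_i\subset\so(V_i)$ from the lists {\rm (S), (I), (N)} such that
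\begin{equation}\label{dec}
\g=(\g_1\oplus\cdots\oplus\g_k)\ltimes\fn,
\end{equation}
where the ideal $\fn$ consists of nilpotent endomorphisms. The restricted normal holonomy group is closed.}

\medskip
In particular, the Borel--Lichnerowicz property holds in every signature (Corollary \ref{corBL}). Closedness distinguishes the normal connection from the Levi-Civita connection, whose restricted holonomy group may be non-closed already in Lorentzian signature \cite{BBI}.

\medskip
{\bf Theorem \ref{thLor}.} {\it If $V=\Real^{1,n+1}$ and $\g$ is weakly irreducible, then $\g$ is one of $\so(1,n+1)$, $(\Real\oplus\h)\ltimes\Real^n$, $\h\ltimes\Real^n$, where $\h\subset\so(n)$ is an s-representation up to a trivial summand.}

\medskip
Section \ref{secEx} contains the converse statements. Every algebra from (I) and (N) is the normal holonomy algebra of a complete spacelike surface. Except for $\fsp(m,\Real)$, it is also that of a real analytic spacelike surface. Together with Theorem \ref{thMain} this gives an analogue of Berger's list.

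\medskip
{\bf Theorem \ref{thIrr}.} {\it Let $V$ be indefinite. An irreducible subalgebra of $\so(V)$ is the normal holonomy algebra of a spacelike submanifold of a space form if and only if it belongs to the list {\rm (I)}.}

\medskip
The algebras $\su(r,s)$, $G_{2(2)}$ and $\spin(3,4)$ have no non-zero invariant curvature tensors. Hence Olmos' theorem does not survive if one merely replaces Riemannian symmetric spaces by pseudo-Riemannian ones.

We also realize both reducible algebras of Theorem \ref{thLor} for every $\h$ that occurs for a Euclidean submanifold. In Section \ref{secPar} we answer a second question from \cite{La}, about submanifolds with parallel second fundamental form. We do not decide which algebras from (S) occur. For index at least two we do not classify the ideal $\fn$; Example \ref{exNull} shows what such a classification would have to include.

The proofs start from the curvature tensor on the normal space introduced in \cite{Ol} and used in \cite{La}. It remains positive semi-definite when $V$ is indefinite, and we study the Lie algebras spanned by the values of such tensors. Restricting a holonomy algebra through a condition on the curvature tensors that span it is a technique applied to the Einstein condition in \cite{GL,Gal}.

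All submanifolds are smooth, connected and immersed. {\it Spacelike} means that the induced metric is positive definite, and {\it a space form} is any pseudo-Riemannian manifold of constant curvature.

\section{Berger algebras and algebraic Lie algebras}\label{secPre}

Let $(V,\la\cdot,\cdot\ra)$ be a pseudo-Euclidean space. Bivectors act on $V$ by $(u\wedge v)z=\la u,z\ra v-\la v,z\ra u$, so that $\Lambda^2V=\so(V)$. For $B,C\in\so(V)$ put
$$B(u,v)=\la Bu,v\ra,\qquad (B,C)=-\tfrac12\tr BC.$$
Then $(B,u\wedge v)=B(u,v)$. A subalgebra $\g\subset\so(V)$ is {\it weakly irreducible} if $0$ and $V$ are its only non-degenerate invariant subspaces.

Let $\R(\g)$ be the space of linear maps $R:\Lambda^2V\to\g$ satisfying the first Bianchi identity. We write $R(u,v,z,w)=\la R(u,v)z,w\ra$; this expression is symmetric in the pairs $(u,v)$ and $(z,w)$. One says that $\g$ is {\it a Berger algebra} if the images of all $R\in\R(\g)$ span $\g$. These definitions make sense over $\Co$, and $\R(\g_\Co)=\R(\g)\otimes\Co$. The next lemma is standard.

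\begin{lemma}\label{lemSplit}
Let $\g$ preserve an orthogonal decomposition $V=V'\oplus V''$, over $\Real$ or $\Co$. Then each $R\in\R(\g)$ is the sum of a tensor on $V'$ and a tensor on $V''$. If $\g$ is a Berger algebra, then $\g=(\g\cap\so(V'))\oplus(\g\cap\so(V''))$.
\end{lemma}

{\bf Proof.} We have $R(\cdot,\cdot,V',V'')=0$, hence $R(V',V'')=0$. The Bianchi identity then gives $R(V',V')V''=0$ and $R(V'',V'')V'=0$. $\Box$

\medskip
We need the following form of the Riemannian classification. A summary of the spaces $\R(\fk)$ is given in \cite[Section 3]{Gal}.

\begin{theorem}[\cite{Ber,Si,Al}]\label{thBerger}
Let $\fk\subset\so(n)$ be an irreducible Berger algebra. Then either every element of $\R(\fk)$ is $\fk$-invariant, or $\fk$ is one of $\so(n)$, $\fu(\frac n2)$, $\su(\frac n2)$, $\fsp(\frac n4)$, $\fsp(\frac n4)\oplus\fsp(1)$, $G_2\subset\so(7)$, $\spin(7)\subset\so(8)$. For $l\geq2$,
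\begin{equation}\label{Rquat}
\R(\fsp(l)\oplus\fsp(1))=\Real R_1\oplus\R(\fsp(l)),
\end{equation}
where the invariant tensor $R_1$ is given in terms of the quaternionic structure $I_1,I_2,I_3$ by
\begin{equation}\label{R1}
R_1(u,v,u,v)=\la u,u\ra\la v,v\ra-\la u,v\ra^2+3\sum_{j=1}^3\la I_ju,v\ra^2.
\end{equation}
\end{theorem}

By complexification, \eqref{Rquat} holds for all real forms.

We also use the following facts about algebraic Lie algebras, see \cite[\S7]{Bo} and \cite{Mo}. A Lie algebra generated by algebraic subalgebras is algebraic, and so is a Lie algebra of nilpotent endomorphisms. Let $\bar\g$ be the smallest algebraic Lie algebra containing $\g\subset\gl(V)$. Then
\begin{equation}\label{hull}
[\bar\g,\bar\g]=[\g,\g],\qquad \bar\g=\fl\ltimes\bar\fn,
\end{equation}
where $\bar\fn$ is the largest ideal of $\bar\g$ consisting of nilpotent endomorphisms, and the subalgebra $\fl$ acts completely reducibly on $V$.

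\section{Positive curvature tensors}\label{secPos}

We call a subalgebra $\g\subset\so(V)$ {\it positive} if it is spanned by elements $B_1,\dots,B_N$ such that
\begin{equation}\label{posR}
R(u,v,z,w)=\sum_{a=1}^N B_a(u,v)B_a(z,w)
\end{equation}
satisfies the first Bianchi identity. In this case $R\in\R(\g)$ and $R(u,v,u,v)\geq0$. If all these numbers vanish, then $\g=0$. Moreover, $R=\sum B_a\otimes B_a$ is a positive definite form on $\g^*$. The natural map $\Lambda^2V\to\g^*$ is onto, so $R(\Lambda^2V)=\g$. Thus a positive algebra is a Berger algebra.

\begin{lemma}\label{lemPos}
The normal holonomy algebra of a spacelike submanifold of a space form is positive.
\end{lemma}

{\bf Proof.} Let $A_u$ be the shape operator of a normal vector $u$. The Ricci equation reads
\begin{equation}\label{Ricci}
\la R^\perp(X,Y)u,v\ra=\la[A_u,A_v]X,Y\ra.
\end{equation}
Let $(e_i)$ be an orthonormal basis of a tangent space and $B_{ij}=R^\perp(e_i,e_j)$. Since the tangent space is Euclidean,
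$$\sum_{i,j}B_{ij}(u,v)B_{ij}(z,w)=-\tr\big([A_u,A_v][A_z,A_w]\big)=-\tr\big([[A_u,A_v],A_z]A_w\big).$$
Up to a factor this is the tensor of Olmos, and its Bianchi identity is the Jacobi identity for $A_u,A_v,A_z$. By the Ambrose--Singer theorem, $\g$ is spanned by the parallel translates of finitely many families $(B_{ij})$. Their union is the required family $(B_a)$. $\Box$

\medskip
Let $\g\subset\so(V)$ be positive. Choose a maximal invariant isotropic subspace $\Xi$ and a composition series $0=\Xi_0\subset\cdots\subset\Xi_d=\Xi$. The module $\Xi^\perp/\Xi$ has no non-zero invariant isotropic subspace. Hence all its invariant subspaces are non-degenerate, and it is an orthogonal sum of irreducible modules. Choose an orthogonal decomposition
\begin{equation}\label{split}
V=(W_1\oplus W_1^*)\oplus\cdots\oplus(W_d\oplus W_d^*)\oplus E,
\end{equation}
where $W_j$ and $W_j^*$ are isotropic and dual to each other, and $\Xi_j=W_1\oplus\cdots\oplus W_j$. Every $B\in\g$ is block triangular with respect to $W_1,\dots,W_d,E,W_d^*,\dots,W_1^*$. Denote its block diagonal part by $B^0$. The map $B\mapsto B^0$ is a homomorphism of $\g$ onto a subalgebra $\g^0\subset\so(V)$. This subalgebra describes the action on the graded space of the flag formed by the $\Xi_j$ and $\Xi_j^\perp$. Up to conjugation it does not depend on the choice of \eqref{split}.

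\begin{lemma}\label{lemGr}
There is an orthogonal decomposition $V=V_0\oplus\cdots\oplus V_k$ such that $\g^0=\g_1\oplus\cdots\oplus\g_k$ with non-zero positive $\g_i\subset\so(V_i)$. For $i\geq1$ the space $V_i$ is either an irreducible summand of $E$ or one of the spaces $W_j\oplus W_j^*$.
\end{lemma}

{\bf Proof.} Let $D\in\so(V)$ act as $-(d+1-j)$ on $W_j$, as $d+1-j$ on $W_j^*$, and as zero on $E$. Then $e^{tD}Be^{-tD}\to B^0$ as $t\to+\infty$, for all $B\in\g$. The Bianchi identity for \eqref{posR} is preserved under conjugation by isometries and under limits. Hence the family $(B_a^0)$ shows that $\g^0$ is positive. Now apply Lemma \ref{lemSplit} and collect the trivial summands in $V_0$. The restrictions of the $B_a^0$ to $V_i$ show that $\g_i$ is positive. $\Box$

\begin{prop}\label{propList}
Let $\g\subset\so(V)$ be non-zero and positive. Suppose that either $V$ is irreducible, or $V=W\oplus W^*$ with invariant irreducible isotropic summands. Then $\g$ belongs to one of the lists {\rm (S), (I), (N)}.
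\end{prop}

{\bf Proof.} For definite $V$ we argue as in \cite{Ol}. Average $R$ over the closure of the group generated by $\g$. The result is an invariant tensor $\bar R\in\R(\g)$ that is still positive definite on $\g^*$. The bracket $[u,v]=\bar R(u,v)$ turns $\g\oplus V$ into an irreducible orthogonal symmetric Lie algebra with $[V,V]=\g$. Thus $\g$ belongs to (S). From now on $V$ is indefinite.

\smallskip
{\it Step 1. No self-adjoint complex structure $J$ commutes with $\g$.} The two eigenspaces of such a $J$ in $V_\Co$ would be invariant and orthogonal. By Lemma \ref{lemSplit},
$$R(e^{\theta J}u,e^{\theta J}v,e^{\theta J}u,e^{\theta J}v)={\rm Re}\,(ce^{4i\theta})$$
for some $c=c(u,v)\in\Co$. The left-hand side is non-negative for all $\theta$. Hence $c=0$, and so $\g=0$.

\smallskip
{\it Step 2. One of the following holds:}
\begin{description}
\item[(a)] {\it $V_\Co$ is irreducible;}
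\item[(b)] {\it $\g$ commutes with some $K\in\so(V)$ such that $K^2=\pm1$, and the eigenspaces $U,U^*\subset V_\Co$ of $K$ are irreducible.}
\end{description}
Let $V=W\oplus W^*$. If $W_\Co$ were reducible, then $W$ would have an invariant complex structure. Together with its transpose on $W^*$, it would contradict Step 1. So (b) holds with $K^2=1$.

Let $V$ be irreducible and $V_\Co$ reducible. The commutant of $\g$ is $\Co$ or $\mathbb H$, and it is closed under taking adjoints. By Step 1 it contains a skew-adjoint element $K\neq0$. On $\Real[K]\simeq\Co$ the adjoint is the complex conjugation, so after scaling $K^2=-1$. The eigenspaces of $K$ are isomorphic to $(V,\pm K)$, hence irreducible.

\smallskip
{\it Step 3. The compact form.} In case (a) the algebra $\g_\Co$ is semisimple. It has a compact real form $\fk$, which after a conjugation is an irreducible subalgebra of $\so(n)$, where $n=\dim V$.

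In case (b) put $m=\dim U$. The algebra $\g_\Co\subset\gl(U)$ is reductive and its center consists of scalars. It has a compact real form $\fk\subset\fu(m)\subset\so(2m)$.

In both cases $\g$ and $\fk$ have the same complexification as linear algebras, so $\fk$ is a Berger algebra. In case (b) it is also irreducible over $\Real$. Otherwise $\Real^{2m}$ would be an orthogonal sum of two isomorphic modules, and Lemma \ref{lemSplit} would give $\fk=0$. Thus Theorem \ref{thBerger} applies to $\fk$.

\smallskip
{\it Step 4. Suppose that all elements of $\R(\fk)$ are invariant.} Then $R$ is an invariant Euclidean metric on $\g^*$, so $[\g,\g]$ is compact semisimple. In case (a), and in case (b) with $K^2=-1$, Schur's lemma shows that the metric of $V$ is proportional to a definite one. This is a contradiction.

Let $K^2=1$, so that $V=W\oplus W^*$ with $W_\Co=U$. If $m=1$, then $\g=\gl(1,\Real)$. Let $m\geq2$, and fix a $[\g,\g]$-invariant Euclidean product $u\cdot v$ on $W$. It defines an isomorphism $u\mapsto u^*$ of $W$ onto $W^*$. We have $B_a|_W=c_a+S_a$, where $c_a\in\Real$ and $S_a$ is skew-symmetric. Since $R(W,W)=0$, the Bianchi identity gives $R(u,v^*,v,u^*)=R(v,v^*,u,u^*)$. For orthonormal $u,v$ this reads
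$$-\sum_a(S_au\cdot v)^2=\sum_ac_a^2.$$
Hence $\g=0$, a contradiction.

\smallskip
{\it Step 5. The remaining cases.} If $\fk=\so(n)$, then $\g=\so(V)$. If $\fk$ is $G_2$ or $\spin(7)$, then $\g$ is non-compact, since $V$ is indefinite. The only non-compact real forms for which the representation is real are $G_{2(2)}$ and $\spin(3,4)$.

If $\fk$ is $\fu(m)$ or $\su(m)$, we are in case (b), and $\g$ is the centralizer of $K$ in $\so(V)$ or its derived algebra. This gives $\fu(r,s)$, $\su(r,s)$, $\gl(m,\Real)$ and $\fsl(m,\Real)$. Here $\su(1,1)\subset\so(2,2)$ coincides with $\fsl(2,\Real)$ from (N).

Finally, let $\fk$ be $\fsp(l)$ or $\fsp(l)\oplus\fsp(1)$ with $l\geq2$. Let $\g'\subset\g$ be the ideal corresponding to $\fsp(l)$, and let $\fs$ be its centralizer in $\so(V)$. Then $\fs$ is a real form of $\fsl(2,\Co)$, and $\g$ equals $\g'$ or $\g'\oplus\fs$. By \eqref{Rquat}, $R$ is the sum of a $(\g'\oplus\fs)$-invariant tensor and a tensor $R'\in\R(\g')$.

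Suppose that $\fs\simeq\fsl(2,\Real)$. Then $\fs\not\subset\g$, since otherwise $R$ would induce an invariant Euclidean metric on $\fs^*$. We have $V=\Real^{2l}\otimes\Real^2$, the metric is the product of two symplectic forms, and $\g=\fsp(2l,\Real)$ belongs to (N).

Suppose that $\fs\simeq\fsp(1)$ is spanned by a quaternionic structure $I_1,I_2,I_3$. Write $R=cR_1+R'$, put $I_0=1$ and consider
$$\sigma(u,v)=\sum_{j=0}^3R(u,I_jv,u,I_jv)\geq0.$$
The tensor $R'$ satisfies $R'(I_ju,I_jv)=R'(u,v)$. Together with the Bianchi identity this gives
$$R'(u,v,u,v)+R'(u,I_1v,u,I_1v)=R'(u,I_1u,v,I_1v).$$
The right-hand side changes sign when $v$ is replaced by $I_2v$. Therefore $R'$ does not contribute to $\sigma$. From \eqref{R1} we obtain
$$\sigma(u,u)=12c\la u,u\ra^2,\qquad \sigma(u,v)=4c\la u,u\ra\la v,v\ra\quad\text{if } v\perp I_ju \text{ for all } j.$$
As $V$ is indefinite, in the second formula $\la u,u\ra$ and $\la v,v\ra$ can be chosen of opposite signs. Hence $c=0$ and $\sigma=0$. All terms of $\sigma$ are non-negative, so $\g=0$, a contradiction. $\Box$

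\section{Applications to spacelike submanifolds}\label{secAppl}

In this section $\g\subset\so(V)$ is the normal holonomy algebra of a spacelike submanifold of a space form of any signature.

\begin{theorem}\label{thMain}
There are an orthogonal decomposition $V=V_0\oplus V_1\oplus\cdots\oplus V_k$ and subalgebras $\g_i\subset\so(V_i)$ from the lists {\rm (S), (I), (N)} such that $\g=(\g_1\oplus\cdots\oplus\g_k)\ltimes\fn$, where the ideal $\fn$ consists of nilpotent endomorphisms. The Lie algebra $\g$ is algebraic, and the restricted normal holonomy group is closed.
\end{theorem}

For a Lorentzian normal space write $V=\Real p\oplus\Real^n\oplus\Real q$, where $p,q$ are isotropic and orthogonal to $\Real^n$, and $\la p,q\ra=1$. The stabilizer of $\Real p$ is $(\Real\oplus\so(n))\ltimes\Real^n$. Here $\Real$ stands for $\Real\,p\wedge q$ and $\Real^n$ for $p\wedge\Real^n$.

\begin{theorem}\label{thLor}
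If $V=\Real^{1,n+1}$ and $\g$ is weakly irreducible, then $\g$ is conjugate to one of $\so(1,n+1)$, $(\Real\oplus\h)\ltimes\Real^n$, $\h\ltimes\Real^n$, where $\h\subset\so(n)$ is an s-representation up to a trivial summand. Thus the types 3 and 4 of {\rm\cite{BBI}} do not occur.
\end{theorem}

By Lemmas \ref{lemSplit} and \ref{lemPos}, $\g$ always splits into positive weakly irreducible algebras. Only positivity is used below, so Theorem \ref{thLor} describes the Lorentzian summand in general.

\medskip
{\bf Proof of Theorems \ref{thMain} and \ref{thLor}.} By Lemmas \ref{lemPos}, \ref{lemGr} and Proposition \ref{propList}, $\g^0=\g_1\oplus\cdots\oplus\g_k$ with all $\g_i$ from our lists. We have to prove that $\g^0\subset\g$ for a suitable choice of \eqref{split}.

Each $\g_i$ is either semisimple, or equal to $[\g_i,\g_i]\oplus\Real J_i$, where $J_i^2=\pm1$ on $V_i$ and $J_i=0$ on $V_i^\perp$. In particular, $\g^0$ is algebraic. Its preimage under $B\mapsto B^0$ in the stabilizer of the flag is then algebraic, so it contains $\bar\g$. Hence $B\mapsto B^0$ maps $\bar\g$ onto $\g^0$. Since $\g^0$ acts completely reducibly, the kernel is the ideal $\bar\fn$ from \eqref{hull}.

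The algebra $\fl$ from \eqref{hull} acts completely reducibly, so we may choose all summands in \eqref{split} to be $\fl$-invariant. Then $\fl=\g^0$. By \eqref{hull}, $[\fl,\fl]\subset\g$. It remains to show that each $J=J_i$ lies in $\g$.

Let $\lambda$ be a linear form on $\bar\g$ that vanishes on $\g$. We show that $\lambda(J)=0$. The form $\lambda$ vanishes on $[\bar\g,\bar\g]$, hence it is $\fl$-invariant. By complete reducibility it extends to an $\fl$-invariant form on $\so(V)$. So $\lambda=(L,\cdot)$ for some $L\in\so(V)$ commuting with $\fl$. The endomorphism $L$ preserves the image $V_i$ and the kernel $V_i^\perp$ of $J$. The eigenspaces of $J$ in $(V_i)_\Co$ are irreducible and dual to each other, so by Schur's lemma
$$L=cJ+L',\qquad c\in\Real,\quad L'\in\so(V_i^\perp).$$
For $B\in\bar\g$ we have $(J,B)=(J,B^0)$, and $J$ is central in $\g^0$. Therefore $(J,\cdot)$ vanishes on $[\bar\g,\bar\g]$, and consequently so does $(L',\cdot)$.

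The Bianchi identity for \eqref{posR} can be written as
\begin{equation}\label{Bianchi}
\sum_a(P,B_a)(Q,B_a)=\frac12\sum_a\tr(PB_aQB_a),\qquad P,Q\in\so(V).
\end{equation}
Indeed, for $P=u\wedge v$ and $Q=z\wedge w$ one has
$$\tfrac12\tr(PBQB)=B(u,z)B(v,w)-B(v,z)B(u,w).$$
Since $JL'=L'J=0$, every $B\in\g$ satisfies
$$\tr(L'BJB)=(L',[[J,B],B])=0,$$
where the last equality holds because $[[J,B],B]\in[\bar\g,\bar\g]$. Hence \eqref{Bianchi} gives $\sum_a(J,B_a)(L',B_a)=0$, and
$$0=\sum_a(J,B_a)\lambda(B_a)=c\sum_a(J,B_a^0)^2.$$
The elements $B_a^0$ span $\g^0$, and $(J,J)\neq0$. So the last sum is positive and $c=0$. Thus $\lambda(J)=(L',J)=0$, as required.

We have shown that $\fl\subset\g$. This gives \eqref{dec} with $\fn=\g\cap\bar\fn$. Both $\fl$ and $\fn$ are algebraic, hence so is $\g$. The restricted holonomy group is therefore the identity component of a real algebraic group, and it is closed.

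Now let $V=\Real^{1,n+1}$ and let $\g$ be weakly irreducible. If $\Xi=0$, then $\g$ is irreducible, and the only Lorentzian algebra in (I) is $\so(1,n+1)$. Otherwise $\Xi=\Real p$ and $E=\Real^n$. Then $\fl$ equals $\h$ or $\Real\oplus\h$, where $\h$ is a direct sum of algebras from (S), and $\fn=p\wedge E'$ for an $\h$-invariant subspace $E'\subset E$. The orthogonal complement of $E'$ in $E$ is non-degenerate and $\g$-invariant. Hence $E'=E$. $\Box$

\medskip
The following corollary answers the question left open in \cite[Section 2]{La}.

\begin{cor}\label{corBL}
Let $\g$ preserve an isotropic subspace $\Xi$ such that $\Xi^\perp/\Xi$ is definite. Then the algebra induced on $\Xi^\perp/\Xi$ has the Borel--Lichnerowicz property, and it acts as an s-representation up to a trivial summand.
\end{cor}

{\bf Proof.} Such a $\Xi$ is maximal, so it can be used in \eqref{split}. By Lemma \ref{lemGr}, the induced algebra is the direct sum of those $\g_i$ for which $V_i\subset E$. They belong to (S) by Proposition \ref{propList}. $\Box$

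\medskip
{\bf Remark.} The ambient space enters only through \eqref{Ricci}. This equation holds in every conformally flat manifold, and so do the results of this section.

\section{Examples of submanifolds with prescribed normal holonomy}\label{secEx}

We begin with graphs over a Euclidean plane. Placing the generators of a holonomy algebra over disjoint discs is a classical device for abstract connections, cf. \cite{HaOz}. For normal connections it works when the generators are decomposable.

\begin{prop}\label{propBump}
Let $\g\subset\so(V)$ be generated by decomposable bivectors. Then there is a compactly supported smooth map $F:\Real^2\to V$ whose graph is a complete spacelike surface in $\Real^2\oplus V$ with normal holonomy algebra $\g$.
\end{prop}

{\bf Proof.} Let $v_j\wedge w_j$ be finitely many non-zero generators, and let $P_j$ be the plane spanned by $v_j,w_j$; it may be degenerate. Choose disjoint closed discs $D_j\subset\Real^2$. Let $F$ be supported in their interiors and take values in $P_j$ on $D_j$. Near the center of $D_j$, in Cartesian coordinates centered there, let
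$$F=\varepsilon\big((y_1^2-y_2^2)v_j+2y_1y_2w_j\big),\qquad\varepsilon>0.$$
After multiplying $F$ by a small constant, the graph is spacelike. It is complete because it is a plane outside a compact set.

Let $\Phi=dF:\Real^2\to V$, let $\Phi^*$ be its adjoint, and put $S=\Phi\Phi^*$. The map $\iota(u)=u-\Phi^*u$ sends $V$ onto the normal space, and $\iota^*\iota=1+S$. Define $T=(1+S)^{-1/2}$ by the power series, which converges for small $F$. Then $\iota T$ is an isometric trivialization of the normal bundle. In it the normal connection has the $\so(V)$-valued form
$$\omega=(\iota T)^*d(\iota T)=T\Phi\,(d\Phi^*)\,T+T(1+S)\,dT.$$
It vanishes outside the discs. On $D_j$ its values have image in $P_j$, so they are multiples of $v_j\wedge w_j$. Hence the holonomy algebra is contained in $\g$.

By \eqref{Ricci}, the curvature at the center of $D_j$ is a non-zero multiple of $v_j\wedge w_j$. Join this center to a base point outside the discs by a path that avoids the other discs. The parallel transport along it fixes $v_j\wedge w_j$. Thus the holonomy algebra contains all the generators. $\Box$

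\medskip
Every algebra from (I) and (N) is spanned by decomposable bivectors. This is clear for $\so(r,s)$. The algebras $\fu(r,s)$ and $\gl(m,\Real)$ are centralizers of elements $K\in\so(V)$ with $K^2=\mp1$, and they are spanned by the bivectors $v\wedge Kv$.

The other algebras are simple. The span of the decomposable elements is an ideal, so it is enough to find one non-zero such element. For $\su(r,s)$ and $\fsl(m,\Real)$ take a non-zero $v\wedge Kv$ with $v$ isotropic. For $\fsp(m,\Real)$ acting on $\Real^m\otimes\Real^2$ take $(e\otimes h_1)\wedge(e\otimes h_2)$, where $e\neq0$ and $h_1,h_2$ is a basis of $\Real^2$. For the split algebras $G_{2(2)}$ and $\spin(3,4)$ take a long root vector. On the weights of $V$ the corresponding coroot takes only the values $0,\pm1$, and it takes the value $1$ exactly twice. So the root vector has rank two, i.e. it is decomposable.

An irreducible algebra has no non-zero ideal of nilpotent endomorphisms. Hence Theorem \ref{thMain} and Proposition \ref{propBump} give the following result.

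\begin{theorem}\label{thIrr}
Let $V$ be indefinite. An irreducible subalgebra of $\so(V)$ is the normal holonomy algebra of a spacelike submanifold of a space form if and only if it belongs to the list {\rm (I)}. Moreover, every direct sum of algebras from {\rm (I)} and {\rm (N)} is the normal holonomy algebra of a complete spacelike surface in a pseudo-Euclidean space.
\end{theorem}

The next theorem shows that gluing is not needed to obtain the irreducible algebras.

\begin{theorem}\label{thAn}
Let $\g\subset\so(V)$ belong to {\rm (I)}, or let $\g$ be $\gl(m,\Real)$ or $\fsl(m,\Real)$. Then $\g$ is the normal holonomy algebra of a real analytic spacelike surface in $\Real^2\oplus V$.
\end{theorem}

{\bf Proof.} On a strip $\Real\times(-\delta,\delta)$ consider the metric $G(y)^2dt^2+dy^2$ with the frame $e_1=G^{-1}\partial_t$, $e_2=\partial_y$. On the trivial bundle with fiber $V$ take the connection $d+C(y)\,dt$, where $C(y)\in\g$. Define a $V$-valued symmetric form by
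$$\alpha(e_1,e_1)=a(y),\qquad\alpha(e_1,e_2)=b(y),\qquad\alpha(e_2,e_2)=a(y)-w(y).$$
The Gauss, Codazzi and Ricci equations for these data are
\begin{equation}\label{ODE}
\begin{aligned}
G''&=G\big(\la b,b\ra-\la a,a-w\ra\big), &\qquad C'&=-G\,b\wedge w,\\
Ga'&=Cb-G'w, & Gb'&=C(a-w)-2G'b.
\end{aligned}
\end{equation}
By the fundamental theorem of submanifolds, an analytic solution defines an analytic immersion into $\Real^2\oplus V$ with this metric and this normal connection. We must choose $w$ so that $b\wedge w\in\g$.

First we fix a vector $b_0$, a submanifold $\mathcal O\subset V$ through $b_0$, and an analytic map $w_0:\mathcal O\to V$ such that $0\neq b\wedge w_0(b)\in\g$ for all $b\in\mathcal O$.
\begin{itemize}
\item For $\so(r,s)$, the set $\mathcal O$ is open in $V$ and $w_0$ is a constant vector that spans a non-degenerate plane with $b_0$.
\item For $\fu(r,s)$ and $\gl(m,\Real)$, the set $\mathcal O$ is open in $V$, the vector $b_0$ is non-isotropic, and $w_0(b)=Kb$.
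\item For $\su(r,s)$ and $\fsl(m,\Real)$, the set $\mathcal O$ is open in the isotropic cone, and $w_0(b)=Kb$.
\item For $G_{2(2)}$ and $\spin(3,4)$, write a long root vector as $b_0\wedge w_0(b_0)$. The vector $b_0$ is isotropic, and the orbits of these two groups through non-zero isotropic vectors are open in the isotropic cone. Define $w_0$ on a neighborhood $\mathcal O$ of $b_0$ in the cone by translating $w_0(b_0)$ with an analytic local section of the orbit map.
\end{itemize}

Put $B=b_0\wedge w_0(b_0)$. In each case $B$ has a non-zero component in every simple ideal of $[\g,\g]_\Co$, and $\g=[\g,\g]+\Real B$.

We claim that for generic $C_0\in\g$ the elements $(\ad C_0)^jB$, $j\geq1$, generate $[\g,\g]$. This is a Zariski open condition, so it suffices to find one such $C_0$ in $\g_\Co$. Fix a Cartan subalgebra. The adjoint orbit of $B$ is an irreducible variety, and no root component vanishes identically on it. After conjugating the Cartan subalgebra, we may thus assume that all root components of $B$ are non-zero. Take $C_0$ in the Cartan subalgebra such that the roots have distinct non-zero values on it. Then the elements $(\ad C_0)^jB$, $j\geq1$, span the sum of all root spaces, and the claim follows. The trace form is non-degenerate on $\g$, so we may also require $(C_0,B)\neq0$.

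If $\mathcal O$ is open in $V$, put $w=w_0(b)$. Otherwise put
$$w=\frac{\la Cb,a\ra}{\la Cb,w_0(b)\ra}\,w_0(b).$$
At $(C_0,b_0)$ the denominator equals $(C_0,B)\neq0$. With this choice $\la b,C(a-w)\ra=0$, so the equation for $b$ in \eqref{ODE} is tangent to the isotropic cone. In both cases \eqref{ODE} becomes an analytic ordinary differential equation on an open subset of $\Real^2\times V\times\mathcal O\times\g$. Solve it with the initial values
$$G=1,\quad G'=0,\quad a=w_0(b_0),\quad b=b_0,\quad C=C_0.$$

The connection is $\g$-valued, so its holonomy algebra lies in $\g$. Along the line $y=0$ we have $R^\perp(e_1,e_2)=B$, and the parallel transport is $e^{-tC_0}$. Hence the holonomy algebra contains $(\ad C_0)^jB$ for all $j\geq0$, and it equals $\g$. $\Box$

\medskip
We do not know whether all the algebras $\fsp(m,\Real)$ occur for analytic submanifolds.

We turn to the reducible algebras of Theorem \ref{thLor}.

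\begin{theorem}\label{thLorEx}
Let $\h\subset\so(n)$, $n\geq1$, be the normal holonomy algebra of a submanifold of a Euclidean space. Then $\h\ltimes\Real^n$ and $(\Real\oplus\h)\ltimes\Real^n$ are the normal holonomy algebras of spacelike submanifolds of a Minkowski space.
\end{theorem}

{\bf Proof.} Let $N\subset\Real^\ell$ be such a submanifold, with second fundamental form $\alpha$, shape operators $A_\xi$ and normal connection $\nabla^N$. We may assume that $N$ lies in no affine hyperplane. Indeed, if its affine hull has codimension $c$, we pass to this hull and multiply $N$ by $c$ plane circles. This does not change $\h\subset\so(n)$.

Let $\Real^{1,1}=\Real p\oplus\Real q$. Let $F:\Real^2\to\Real^{1,1}$ be either zero or the map given by Proposition \ref{propBump} for $\so(1,1)$. Choose non-zero smooth functions $\chi_1,\dots,\chi_\ell$ on $\Real^2$ whose supports are compact, pairwise disjoint, and disjoint from that of $F$. Let $x^j$ be the coordinates of $\Real^\ell$. Define a spacelike immersion of $N\times\Real^2$ into $\Real^\ell\oplus\Real^2\oplus\Real^{1,1}$ by
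$$f(x,y)=x+y+F(y)+\varphi(x,y)\,p,\qquad\varphi(x,y)=\sum_j\chi_j(y)x^j.$$

Near the support of $F$ this is the product of $N$ and the graph of $F$. Away from this support the metric is that of $N\times\Real^2$. There the normal space is spanned by $p$, the normal vectors $\xi$ of $N$, and
$$\tilde q=q-\nabla\varphi-\tfrac12|\nabla\varphi|^2p.$$
The second fundamental form is $\alpha+(\Hess\varphi)p$, and
$$\nabla^\perp p=0,\qquad\nabla^\perp_X\xi=\nabla^N_X\xi+d\varphi(A_\xi X)\,p.$$
So the normal bundle of $f$ has a parallel isotropic line, and the connection induced on the screen is $\nabla^N$. The holonomy algebra $\g$ therefore lies in $(\Real\oplus\h)\ltimes\Real^n$. Its projection to $\Real\oplus\h$ is $\h$ if $F=0$, and it is $\Real\oplus\h$ otherwise.

It remains to show that $p\wedge\Real^n\subset\g$. Let $X$ be tangent to $N$, and let $Y$ be tangent to $\Real^2$ at a point of the support of $\chi_j$. By \eqref{Ricci},
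$$\la R^\perp(X,Y)\tilde q,\xi\ra=\Hess\varphi(A_\xi X,Y)=d\chi_j(Y)\,\la\alpha(X,\nabla x^j),\xi\ra,$$
and the other components of $R^\perp(X,Y)$ vanish. The gradients $\nabla x^j$ span the tangent spaces of $N$. Hence $\g\supset p\wedge E'$, where $E'\subset\Real^n$ is spanned by all $\nabla^N$-parallel translates of all values of $\alpha$. The orthogonal complement of $E'$ defines a parallel normal subbundle of $N$ with zero shape operators. Such a subbundle is a constant subspace of $\Real^\ell$ orthogonal to $N$, so it is zero. Thus $E'=\Real^n$. $\Box$

\begin{ex}\label{exNull}{\rm
Let $p_1,\dots,p_r$ be a basis of an isotropic subspace $\Xi\subset V$, and let $S_1,\dots,S_r$ be arbitrary real symmetric $\ell\times\ell$ matrices. The graph of $x\mapsto\frac12\sum_\mu\la S_\mu x,x\ra p_\mu$ is a flat complete spacelike submanifold of $\Real^\ell\oplus V$. As in the proof of Proposition \ref{propBump}, its normal connection takes values in the abelian algebra $\Lambda^2\Xi$. By \eqref{Ricci}, the normal holonomy algebra is spanned by the bivectors
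$$\sum_{\mu<\nu}[S_\mu,S_\nu]_{ij}\,p_\mu\wedge p_\nu,\qquad 1\leq i,j\leq\ell.$$
A list of all possible ideals $\fn$ would thus have to describe all possible systems of linear relations among the commutators of symmetric matrices of arbitrary size.}
\end{ex}

\section{Submanifolds with parallel second fundamental form}\label{secPar}

Consider a full spacelike submanifold of Minkowski space with parallel second fundamental form. It is shown in \cite[Section 3.2]{La} that a non-trivial Lorentzian summand of its normal holonomy algebra must be of type 1, i.e. $(\Real\oplus\h)\ltimes\Real^n$, or of type 3. Whether these types occur is left open there.

\begin{theorem}
If a spacelike submanifold of a Lorentzian space form has parallel second fundamental form, then the Lorentzian summand of its normal holonomy algebra is neither of type 1 nor of type 3.
\end{theorem}

{\bf Proof.} Type 3 is excluded by Theorem \ref{thLor}. The semi-definite form $\beta(u,v)=\tr A_uA_v$ on the normal bundle is parallel, hence $\g$-invariant. For type 1 we have $p\wedge q\in\g$, which forces $\beta(q,q)=0$. The kernel of $\beta$ is invariant and contains $q$, so it contains $p$ and $\Real^n$ as well (for $n=0$ use $\beta(p,p)=0$). Thus all shape operators of the Lorentzian parallel subbundle vanish. By \eqref{Ricci} this subbundle is flat, a contradiction. $\Box$

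\end{document}
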